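\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\EXP}[1]{\mathrm{e}^{#1}}
\newcommand{\mean}[1]{\langle #1 \rangle}
\newcommand{\eqlaw}{\stackrel{\mbox{\tiny (law)}}{=}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Nbox}{N_\mathrm{box}}
\newcommand{\head}[1]{\vspace{0.125cm}\noindent\textit{#1.---}}
\newcommand{\app}[1]{\vspace{0.3cm}\noindent\textbf{#1.---}}

\begin{document}

\begin{center}
\textbf{\large Exact distribution of the landscape function and statistics of its peaks in disordered supersymmetric quantum mechanics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

The landscape function $u(x)$, solution of $Hu=1$ \cite{FM}, has led to three recipes for the spectrum of a disordered Hamiltonian. In 1D, the first one \cite{ADJMF} estimates the integrated density of states (IDoS) per unit length $N(E)$ by
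\begin{equation}
  \label{eq:Weyl}
  N_W(E)=\frac1\pi\,\big\langle (E-1/u)_+^{1/2}\big\rangle\:.
\end{equation}
The second one \cite{SIAM} associates a level $E_k$ with each peak of $u$, through $E_k\max u\approx5/4$. For the ground state of certain nonnegative random potentials, this product is known to converge to $\pi^2/8$ \cite{CWZ,SM}. The third one counts boxes,
\begin{equation}
  \label{eq:Box}
  \Nbox(E)=\sqrt{E}\;\Prob\Big\{\max_{[0,1/\sqrt{E}]}u\geq 1/E\Big\}\:.
\end{equation}
For nonnegative potentials of Anderson type, it obeys the ``landscape law'' \cite{DFM}
\begin{equation}
  \label{eq:Law}
  C_1\Nbox(C_2E)\leq N(E)\leq\Nbox(C_3E)
\end{equation}
at all energies. Related bounds hold for sign-changing potentials under a Harnack hypothesis, which is verified in Ref.~\cite{BFS} when the spectrum is shifted away from zero.

Comtet and Texier \cite{CT} tested Eq.~\eqref{eq:Weyl} on two models, and the second recipe was put forward in the Reply \cite{Reply} (see Ref.~\cite{TCT} for recent tests on the Bethe lattice). For the supersymmetric model, they wrote $u$ as a sum of two correlated terms and found the law of one of them. The tail exponent of the sum was inferred with the help of numerics.

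Here we obtain the full distribution of $u$ for this model, hence $N_W(E)$ at all energies. We then determine the joint limit law of the low levels and of the peaks of $u$. It shows that $E_k\max u$ remains random, that Eq.~\eqref{eq:Law} holds only above a threshold in the mean mass, and that a local Rayleigh quotient of $u$ is asymptotically exact.

\head{Supersymmetric Hamiltonian}
Let $H=Q^\dagger Q$ with $Q=-\partial_x+m(x)$, the mass being a Gaussian white noise of mean $\mu g$ and strength $g$. We set $g=1$ (it is restored by $x\to gx$, $E\to E/g^2$, $u\to g^2u$) and $\nu=|\mu|$. On $[0,L]$ we impose either $\psi(0)=Q\psi(L)=0$ with $\mu<0$, or $\psi(0)=\psi(L)=0$ with $\mu\neq0$. In the second case the reflection $x\to L-x$ reverses $\mu$, so we always take $\mu=-\nu$. The point $\mu=0$ is discussed separately.

The process $B(x)=\int_0^x\D z\,m(z)$ is a Brownian motion (BM) with drift $-\nu$. With $a(x)=\int_{-\infty}^x\D z\,\EXP{-2B(z)}$, the Green's function on the line is
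\begin{equation}
  \label{eq:G}
  G(x,y)=\EXP{B(x)+B(y)}\,a\big(\min(x,y)\big)\:.
\end{equation}
We separate its height $A(x)=G(x,x)$ from its profile $\Theta_x(y)=G(x,y)/A(x)$. The landscape on the line is then
\begin{equation}
  u(x)=A(x)\,C(x)\:,\qquad C(x)=\int_{\mathbb{R}}\D y\,\Theta_x(y)\:.
\end{equation}

The Green's function $G_L$ on $[0,L]$ follows by replacing $a$ with $a_0=a-a(0)$ and, in the Dirichlet case, subtracting $\EXP{B(x)+B(y)}a_0(x)a_0(y)/a_0(L)$. Since $a_0(x)/a_0(L)\leq a(x)/a(L)$, we have on $[0,L]$
\begin{align}
  \label{eq:BG}
  0\leq (G-G_L)(x,y)&\leq\sum_{z=0,L}A(z)\,\Theta_z(x)\,\Theta_z(y)\:,\\
  \label{eq:Bu}
  0\leq u(x)-u_L(x)&\leq\sum_{z=0,L}A(z)\,C(z)\,\Theta_z(x)\:,
\end{align}
where $u_L=G_L1$. In the second line we also used $G(x,y)=A(z)\Theta_z(x)\Theta_z(y)$ for $z$ between $x$ and $y$. The profiles decay exponentially, as we now see, thus $u-u_L\to0$ in probability when $x$ and $L-x\to\infty$.

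\head{Distribution of the landscape}
From $a'/a=1/A$ we deduce
\begin{align}
  \label{eq:Langevin}
  \D\ln A&=2\,\D B+\D x/A\:,\\
  \label{eq:DH}
  \Theta_x(y)&=\sqrt{\frac{A(y)}{A(x)}}\,
  \exp\Big\{-\Big|\int_x^y\frac{\D z}{2A(z)}\Big|\Big\}\:,
\end{align}
the second identity being the representation of Ref.~\cite{DH}. Eq.~\eqref{eq:Langevin} is a Langevin equation for $q=\ln A$ in the confining potential $\EXP{-q}+2\nu q$. The stationary process $A$ is therefore \textit{reversible}, with equilibrium weight $\exp\{-\nu q-\EXP{-q}/2\}$. This means $A\eqlaw1/(2\gamma_\nu)$, where $\gamma_\nu$ is a Gamma variable of index $\nu$.

For $r\geq0$, the right half of the profile, $\Theta_x(x+r)=\EXP{B(x+r)-B(x)}$, is independent of $\{A(y)\}_{y\leq x}$. By Eq.~\eqref{eq:DH}, the left half is the same functional of the reversed path of $A$. Reversibility shows that it has the same law, and that it is independent of $A(x)$. Hence \textit{$A(x)$ and the two halves of $\Theta_x$ are mutually independent, and each half is distributed as $\EXP{B(r)}$}.

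This property is a form of the Brownian Burke theorem of O'Connell and Yor \cite{OY} (see also \cite{MY}). For $\nu=1/2$, the kernel \eqref{eq:G} and its reflection symmetry appear in Ref.~\cite{RS}. The consequence for the landscape seems to have gone unnoticed. Using Dufresne's identity $\int_0^\infty\D r\,\EXP{B(r)}\eqlaw2/\gamma_{2\nu}$ \cite{Duf}, we get
\begin{equation}
  \label{eq:Main}
  u(x)\eqlaw\frac{1}{\gamma_\nu}
  \left(\frac{1}{\gamma_{2\nu}}+\frac{1}{\gamma'_{2\nu}}\right)
\end{equation}
with three independent Gamma variables. The two terms are those of Ref.~\cite{CT}. They do have the same law, and they are correlated only through their common factor.

The weight $(\gamma_{2\nu}\gamma'_{2\nu})^{-s}$ shifts both indices to $2\nu-s$, and the sum is then a Gamma variable of index $4\nu-2s$. Therefore, for $s<\nu$,
\begin{equation}
  \label{eq:Mellin}
  \mean{u^s}=\frac{\Gamma(\nu-s)\,\Gamma(2\nu-s)^2\,\Gamma(4\nu-s)}
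  {\Gamma(\nu)\,\Gamma(2\nu)^2\,\Gamma(4\nu-2s)}\:.
\end{equation}
The duplication formula and Mellin inversion give the distribution as a Meijer function,
\begin{equation}
  P(u)=\frac{\Gamma(2\nu+\frac12)}{\Gamma(\nu)\Gamma(2\nu)\Gamma(4\nu)\,u}\,
  \mathrm{G}^{3,0}_{1,3}\!\left(\frac4u\,\bigg|
  \begin{matrix}2\nu+\frac12\\ \nu,2\nu,4\nu\end{matrix}\right).
\end{equation}
The first pole of \eqref{eq:Mellin} fixes the tail and its amplitude:
\begin{equation}
  P(u)\underset{u\to\infty}{\simeq}\frac{b_\nu}{u^{1+\nu}}\:,
  \qquad b_\nu=\frac{\Gamma(\nu)\,\Gamma(3\nu)}{\Gamma(2\nu)^3}\:.
\end{equation}

\head{Weyl estimate}
The Mellin transform of $(1-y)_+^{1/2}$ is $\Gamma(s)\Gamma(3/2)/\Gamma(s+3/2)$. Thus, for all $E>0$,
\begin{equation}
  \label{eq:NW}
  N_W(E)=\frac{\sqrt{E}}{2\sqrt\pi}\int\frac{\D s}{2\mathrm{i}\pi}\,
  \frac{\Gamma(s)}{\Gamma(s+\frac32)}\,\mean{u^s}\,E^s\:,
\end{equation}
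along a vertical line with $0<\mathrm{Re}\,s<\nu$. We compare this with the exact IDoS, $N(E)=(2/\pi^2)/[J_\nu(\sqrt E)^2+Y_\nu(\sqrt E)^2]$ \cite{OE,BCGL}. For $E\to0$,
\begin{equation}
  \label{eq:Low}
  N_W\simeq\frac{b_\nu\,\Gamma(\nu)\,E^{\nu+1/2}}{2\sqrt\pi\,\Gamma(\nu+\frac32)}\:,
  \quad N\simeq\frac{2^{1-2\nu}}{\Gamma(\nu)^2}\,E^\nu\:,
\end{equation}
which proves the mismatch of exponents found in Ref.~\cite{CT}. For $E\to\infty$, using $\mean{1/u}=4\nu^3/(4\nu+1)$,
\begin{equation}
  \frac{\pi N_W}{\sqrt E}\simeq1-\frac{2\nu^3}{(4\nu+1)E}\:,
  \quad\frac{\pi N}{\sqrt E}\simeq1-\frac{4\nu^2-1}{8E}\:.
\end{equation}
The first correction to the free IDoS is also missed, unless $\nu=(1+\sqrt2)/2$. It has the wrong sign for $\nu<1/2$.

\head{Levels and peaks}
Let $R(x)$ and $R(-x)$, $x\geq0$, be two independent BMs with drift $\nu\coth(\nu R)$, started from $0$ (three-dimensional Bessel processes with drift). We define $Z_p=\int_{\mathbb{R}}\D x\,\EXP{-pR(x)}$. The joint law of $Z_1$ and $Z_2$ is given by (Appendix~A)
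\begin{equation}
  \label{eq:Laplace}
  \mean{\EXP{-\alpha Z_1-\beta Z_2}}
  =\left[\frac{\EXP{\omega}}{{}_1F_1(\nu+\frac12+\frac\alpha\omega;2\nu+1;2\omega)}\right]^2
\end{equation}
with $\omega=\sqrt{2\beta}$. In particular $\mean{Z_2^\nu}=2^{-\nu}/\Gamma(\nu+1)$.

Denote by $E_1<E_2<\cdots$ the levels on $[0,L]$ and by $\varphi_k$ the normalized eigenfunctions. Let $\Lambda_k\subset[0,L]$ be the set of points within distance $\ln L$ of the median of $\varphi_k^2$, and put $X_k=E_k\max_{\Lambda_k}u_L$. We prove in Appendix~B the following statements, for $L\to\infty$ and any fixed number of levels.

(i) \textit{The numbers $LN(E_k)$ converge in law to the points of a Poisson process of unit density on $\mathbb{R}_+$. Jointly, the $X_k$ converge to independent copies of a variable $X$, independent of the levels, with}
\begin{equation}
  \label{eq:X}
  \mean{f(X)}=\mean{Z_2^\nu\,f(Z_1/Z_2)}\big/\mean{Z_2^\nu}\:.
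\end{equation}

(ii) \textit{In probability,}
\begin{equation}
  \label{eq:Rayleigh}
  \frac{1}{E_k}\,\frac{\int_{\Lambda_k}\D x\,u_L(x)}{\int_{\Lambda_k}\D x\,u_L(x)^2}\to1\:.
\end{equation}

(iii) \textit{If $E\to0$ with $LE^\nu$ fixed, the probability that $u_L$ (or $u$) stays below $1/E$ on $[0,L]$ is $\exp\{-LN(\kappa E)\}+o(1)$, where}
\begin{equation}
  \kappa^\nu=\mean{X^\nu}=2^\nu\,\Gamma(\nu+1)\,\mean{Z_1^\nu}\:.
\end{equation}

Poisson statistics are expected for localized levels; the point here is the joint law with the landscape. The process $R$ can linger near any value $r$ for an arbitrarily long stretch, which brings $Z_1/Z_2$ close to $\EXP{r}$. The support of $X$ is therefore the whole of $[1,\infty)$, and no constant can replace $5/4$ level by level. The factor which matches the density of peaks with the density of levels is $\kappa$, and it depends on the mean mass. Expanding \eqref{eq:Laplace} gives $\kappa=8/3$ for $\nu=1$ and $\kappa=\sqrt{416/75}$ for $\nu=2$.

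On the other hand, (ii) shows that the Rayleigh quotient used in Ref.~\cite{LED} becomes exact. The proof is unchanged if $\Lambda_k$ is recentered on the peak of $u_L$. The low spectrum can thus be read from the landscape, provided one uses the shape of each peak as well as its height.

Randomness persists at the critical point. For $\mu=0$ and $\psi(0)=Q\psi(L)=0$, we show in Appendix~D that $E_1\max_{[0,L]}u_L$ converges in law to $Z_1/Z_2$ taken at $\nu=0$, where the drift of $R$ is $1/R$. Scaling then gives $Z_1\eqlaw4Z_2$, so that $\mean{\ln X}=\ln4$.

\head{Box counting}
For $E\to0$ we obtain (Appendix~C)
\begin{equation}
  \label{eq:BoxResult}
  \Nbox(E)\simeq\sqrt E\,\Big(1-\EXP{-N(\kappa E)/\sqrt E}\Big)\:.
\end{equation}
For $\nu>1/2$ this is $\kappa^\nu N(E)$: box counting restores the correct exponent, with a known error in the amplitude. For $\nu<1/2$ it saturates at $\sqrt E\ll N(E)$, because one box contains many peaks.

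Moreover $\sqrt E\,\Prob\{u\geq1/E\}\leq\Nbox(E)\leq\sqrt E$ at all energies. For $\nu\geq1/2$, both $N$ and $\Nbox$ are therefore within constant factors of $\min(E^\nu,\sqrt E)$. We conclude that \textit{the landscape law \eqref{eq:Law} holds for this model, with constants depending on $\mu$, if and only if $|\mu|\geq1/2$}. Its failure for $|\mu|<1/2$ does not contradict Ref.~\cite{DFM}, since the potential $m^2+m'$ is not nonnegative.

\app{Appendix A: the functionals $Z_1$ and $Z_2$}
Eq.~\eqref{eq:Laplace} follows from a standard Morse potential calculation. Let $V(r)=\alpha\EXP{-r}+\beta\EXP{-2r}$. By the Feynman--Kac formula, the average of $\exp\{-\int_0^\infty V(R)\}$ for $R(0)=r$ is $w(r)/\sinh(\nu r)$, where
\begin{equation}
  w''=(2V+\nu^2)\,w\:,\quad w(0)=0\:,\quad w\underset{r\to\infty}{\simeq}\EXP{\nu r}/2\:.
\end{equation}
With $y=\EXP{-r}$, the solution equivalent to $\EXP{-\nu r}$ at infinity is
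\begin{equation*}
  \phi=y^\nu\,\EXP{-\omega y}\,{}_1F_1(\nu+\tfrac12+\tfrac\alpha\omega;2\nu+1;2\omega y)\:.
\end{equation*}
The Wronskian is $w'\phi-w\phi'=\nu$, so the average for $r\to0$ is $w'(0)/\nu=1/\phi(0)$. Squaring gives \eqref{eq:Laplace}. For $\nu=0$, replace $\sinh(\nu r)$ by $r$ and take $w\simeq r$. The transform is analytic at the origin, thus all positive moments are finite.

For $\alpha=0$, Eq.~\eqref{eq:Laplace} reads $[(\omega/2)^\nu/(\Gamma(\nu+1)I_\nu(\omega))]^2$. For noninteger $\nu$, $\mean{Z_2^\nu}$ is the finite part of $\int_0^\infty\D\beta\,\beta^{-\nu-1}\mean{\EXP{-\beta Z_2}}/\Gamma(-\nu)$, i.e.
\begin{equation}
  \mean{Z_2^\nu}=\frac{2^{1-\nu}}{\Gamma(-\nu)\Gamma(\nu+1)^2}\;
  \mathrm{f.p.}\!\int_0^\infty\frac{\D\omega}{\omega I_\nu(\omega)^2}\:.
\end{equation}
The integrand is $-(K_\nu/I_\nu)'$, and the constant term of $K_\nu/I_\nu$ at the origin is $\Gamma(-\nu)\Gamma(\nu+1)/2$. Hence $\mean{Z_2^\nu}=2^{-\nu}/\Gamma(\nu+1)$. Integer $\nu$ follow by continuity.

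\app{Appendix B: proof of (i)--(iii)}
We set $t=L^{1/\nu}$. The symbols $O_P$ and $o_P$ refer to bounds in probability for $L\to\infty$, and $c$ denotes constants depending only on $\nu$. The description of deep traps by Bessel processes is familiar from Sinai diffusion \cite{Gol,ESZ,AD}. Here the independence of $A(x)$ and $\Theta_x$ controls the error terms.

\head{1. Large values of $u$}
For any $x$, Eq.~\eqref{eq:G} gives
\begin{equation}
  \label{eq:Split}
  G(y,y')=A(x)\,\Theta_x(y)\,\Theta_x(y')+G^x(y,y')\:.
\end{equation}
Here $G^x=0$ if $x$ lies between $y$ and $y'$. Otherwise $G^x=\Theta_x(y)\Theta_x(y')\,|\int_x^z\Theta_x^{-2}|$, where $z$ is the one of $y,y'$ closer to $x$. Integrating over $y'$,
\begin{equation}
  \label{eq:Splitu}
  u(y)=A(x)\,C(x)\,\Theta_x(y)+v_x(y)\:,\quad0\leq v_x\leq u\:,
\end{equation}
and the pair $(\Theta_x,v_x)$ is independent of $A(x)$.

It follows that $U=\max_{[0,1]}u\leq A(0)Y+Y'$, with $Y=C(0)\max_{[0,1]}\Theta_0$ and $Y'=Y\int_0^1\Theta_0^{-2}$. By H\"older's inequality, $Y$ and $Y'$ have finite moments of all orders below $2\nu$. Since $\Prob\{A>h\}\leq c\,h^{-\nu}$, conditioning on $Y$ gives
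\begin{gather}
  \label{eq:U1}
  \Prob\{U>h\}\leq c\,h^{-\nu}\:,\\
  \limsup_{t\to\infty}\,t^\nu\,\Prob\{U>\delta t,\ A(0)\leq\epsilon t\}
  \hspace{1.5cm}\nonumber\\
  \hspace{2.5cm}\leq c\,\delta^{-\nu}\mean{Y^\nu\,\mathbf{1}_{Y>\delta/2\epsilon}}\:.
\end{gather}
The last average vanishes when $\epsilon\to0$. Summing over unit intervals, we find that $\max_{[0,L]}u=O_P(t)$. Moreover, for given $\delta$ and small enough $\epsilon$, with probability close to one, $u\leq\delta t$ on every $[n,n+1]$ with integer $n\in[0,L]$ and $A(n)\leq\epsilon t$.

\head{2. Large values of $A$}
The diffusion \eqref{eq:Langevin} has a scale function $S$ with $S'(h)=h^{\nu-1}\EXP{1/(2h)}$. Its speed measure $\D h/(2h^2S')$ has total mass $M=2^{\nu-1}\Gamma(\nu)$. Cut the line at the points where $A$ returns to $1$ after a visit to $2$. The resulting cycles are independent and identically distributed, with mean length $M[S(2)-S(1)]$. The maximum $A_*$ of a cycle exceeds $h>2$ with probability $[S(2)-S(1)]/[S(h)-S(1)]$. The density of such cycles is thus $\simeq\varrho\,h^{-\nu}$, with $\varrho=\nu/M$.

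We use Williams' decomposition \cite{Wil,PY}. Given $A_*$, the paths on the two sides of the maximum, followed until they reach $2$, are independent. Each is distributed as $A$ started from $A_*$ and conditioned to stay below it, i.e.\ as the Doob transform by $S(A_*)-S(A)$. Then $\zeta=\frac12\ln(A_*/A)$ is a BM with drift
\begin{equation*}
  \nu-\frac1{2A}+\frac{2A\,S'(A)}{S(A_*)-S(A)}=\nu\coth(\nu\zeta)+O(1/A_*)\:,
\end{equation*}
uniformly for bounded $\zeta>0$. By Girsanov's theorem, $\zeta$ converges locally in law to $R$ when $A_*\to\infty$.

Denote by $x_j$ and $th_j$ the positions and heights of the cycle maxima in $[0,L]$ with $h_j>\epsilon$. The two cycles containing $0$ and $L$ have height $O_P(1)$ and play no role. By independence of the cycles and the law of large numbers, the triples $(x_j/L,h_j,\zeta_j)$ converge to a Poisson process $(\xi_j,h_j,R_j)$ with intensity
\begin{equation}
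  \label{eq:PPP}
  \D\xi\times\varrho\,\nu\,h^{-\nu-1}\D h\times(\text{law of }R)\:,\quad\xi\in[0,1]\:.
\end{equation}
Near $x_j$ the integral in \eqref{eq:DH} tends to zero. Hence, locally uniformly,
\begin{equation}
  \label{eq:Local}
  G(x_j+y,x_j+y')/t\to h_j\,\EXP{-R_j(y)-R_j(y')}\:.
\end{equation}

Finally, all points of $[0,L]$ where $A>\epsilon t$ lie within $O_P(1)$ of some $x_j$. Indeed, a cycle which has reached $\epsilon t$ and come down to $\epsilon't$ climbs back to $\epsilon t$ with probability $\simeq(\epsilon'/\epsilon)^\nu$. For small $\epsilon'$, with probability close to one, the points in question thus belong to the excursions above $\epsilon't$ which contain the $x_j$. These have length $O_P(1)$, because $R(y)\to\infty$ when $|y|\to\infty$.

\head{3. Shape of a peak}
Let $n_j$ be the integer part of $x_j$. By \eqref{eq:Local}, $A(n_j)/t$ is bounded above and below in probability. For fixed $\epsilon'$, the mean number of integers $n\in[0,L]$ with $A(n)>\epsilon't$ is bounded, and $(\Theta_n,v_n)$ is independent of $A(n)$. By the union bound, an event which is unlikely for $(\Theta_0,v_0)$ is therefore unlikely to occur at any of the $n_j$.

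We apply this remark twice. First, the part of $\Theta_n$ beyond a distance $r$ from $n$ tends to zero in $L^1\cap L^\infty$ when $r\to\infty$. Second, by \eqref{eq:U1} and $v_n\leq u$, the probability that $v_n$ exceeds $\sqrt t$ within distance $3\ln L$ of $n$ is $O(t^{-\nu/2}\ln L)\to0$.

Put $f_j=\sqrt{A(n_j)}\,\Theta_{n_j}$ and $D_j=[x_j-2\ln L,x_j+2\ln L]$. Eqs.~\eqref{eq:Splitu} and \eqref{eq:Local} now give, jointly in law,
\begin{gather}
  \label{eq:Shape}
  f_j(x_j+\cdot)/\sqrt t\to\sqrt{h_j}\,\EXP{-R_j}\quad\text{in }L^1\cap L^\infty\:,\\
  \label{eq:Peak}
  0\leq u-f_j\textstyle\int f_j\leq\sqrt t\quad\text{on }D_j\:,
\end{gather}
the second line holding with probability tending to one.

\head{4. Spectrum}
By steps 1 and 2, with probability close to one, the $D_j$ are disjoint and contained in $[0,L]$, and $u\leq\delta t$ outside them. By Schur's test, a kernel on $[0,L]^2$ lying between $0$ and $G$, with row integrals at most $\sigma$, has norm at most $(\sigma\max_{[0,L]}u)^{1/2}$. We use this for the rows of $G$ outside the $D_j$, with $\sigma=\delta t$, and for the rows of $G^{n_j}$ in $D_j$, with $\sigma=\sqrt t$.

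The difference \eqref{eq:BG} has norm $O_P(1)$. By \eqref{eq:Shape}, the restriction $F_j$ of $f_j$ to $D_j$ satisfies $\|f_j-F_j\|_2=o_P(\sqrt t)$. Thus \eqref{eq:Split} yields
\begin{equation}
  \label{eq:Norm}
  \Big\|G_L-\sum_j|F_j\rangle\langle F_j|\Big\|
  \leq\big(\delta t\max_{[0,L]}u\big)^{1/2}+o_P(t)\:.
\end{equation}
The $F_j$ are orthogonal, and $\|F_j\|_2^2/t\to h_jZ_{2,j}$, where $Z_{p,j}$ is the functional $Z_p$ of $R_j$.

We now take $L\to\infty$, then $\epsilon\to0$, then $\delta\to0$. Since $\mean{Z_2^\nu}<\infty$, the process \eqref{eq:PPP} on $h>0$ has finitely many values $h_jZ_{2,j}$ above any positive threshold, and they are distinct. By \eqref{eq:Norm} and the min-max principle, $1/(tE_k)$ converges to the $k$th largest of them. As the gaps are of order $t$, $\varphi_k$ approaches the corresponding $\pm F_j/\|F_j\|_2$ in $L^2$. The median of $\varphi_k^2$ is then within $O_P(1)$ of $x_j$, and $\Lambda_k\subset D_j$.

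By \eqref{eq:Bu}, $\max(u-u_L)=O_P(1)$. Eqs.~\eqref{eq:Shape} and \eqref{eq:Peak} therefore give
\begin{gather*}
  \frac1t\max_{\Lambda_k}u_L\to h_jZ_{1,j}\:,\qquad
  \frac1t\int_{\Lambda_k}u_L\to h_jZ_{1,j}^2\:,\\
  \frac1{t^2}\int_{\Lambda_k}u_L^2\to h_j^2Z_{1,j}^2Z_{2,j}\:.
\end{gather*}
This proves (ii), and shows that $X_k\to Z_{1,j}/Z_{2,j}$.

In the variable $y=hZ_2$, the intensity \eqref{eq:PPP} is the product of $\varrho\,\nu\,y^{-\nu-1}\D y$ by the law of $R$ weighted with $Z_2^\nu$. The marks are thus independent, with the law \eqref{eq:X}. Appendix~A gives $\varrho\mean{Z_2^\nu}=2^{1-2\nu}/\Gamma(\nu)^2$, which is the amplitude of the exact IDoS in \eqref{eq:Low}. This proves (i), and provides an independent check of the calculation.

In the same way, $\max_{[0,L]}u/t\to\max_jh_jZ_{1,j}$. The latter is smaller than $\lambda$ with probability $\exp\{-\varrho\mean{Z_1^\nu}\lambda^{-\nu}\}$, which is (iii).

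\app{Appendix C: proof of Eq.~\eqref{eq:BoxResult}}
Let $t=1/E$, $\ell=\sqrt t$, $p=\Prob\{\max_{[0,\ell]}u\geq t\}$ and $\theta=\varrho\mean{Z_1^\nu}$, so that $N(\kappa E)\simeq\theta t^{-\nu}$. By (iii), $u$ reaches $t$ on $[0,\lambda t^\nu]$ with limiting probability $1-\EXP{-\theta\lambda}$. This settles $\nu=1/2$. It gives $p\to1$ for $\nu<1/2$, since then $\ell\gg t^\nu$.

For $\nu>1/2$ we must show that $p\simeq\theta\ell t^{-\nu}$. The union bound gives $\lceil\lambda t^\nu/\ell\rceil\,p\geq1-\EXP{-\theta\lambda}+o(1)$, and $\lambda\to0$ yields the lower bound.

For the upper bound, note that the finite-volume landscapes of disjoint boxes are independent, and smaller than $u$. Fix $0<\eta<1$ and let $p'=\Prob\{\max u_\ell\geq(1-\eta)t\}$. Then (iii) implies
\begin{equation*}
  (1-p')^{\lfloor t^\nu/\ell\rfloor}\geq\exp\{-\theta(1-\eta)^{-\nu}\}+o(1)\:,
\end{equation*}
hence $p'\leq[\theta(1-\eta)^{-\nu}+o(1)]\,\ell t^{-\nu}$.

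Both $C(0)$ and $\max\Theta_0$ have finite moments of orders below $2\nu$, and they are independent of $A(0)$. So $A(0)C(0)\max\Theta_0$ has finite moments of all orders $0<s<\nu$. By \eqref{eq:Bu}, $p\leq p'+O(t^{-s})$, and the last term is $o(\ell t^{-\nu})$ for $s>\nu-1/2$. Letting $\eta\to0$ concludes.

\app{Appendix D: the critical point}
For $\mu=0$ we have $G_L=\mathcal{K}\mathcal{K}^\dagger$, with $\mathcal{K}(x,z)=\EXP{B(x)-B(z)}$ for $0<z<x<L$ and zero otherwise. Write $B(x)=\sqrt L\,W(x/L)$ for a fixed standard BM $W$. Almost surely, the maximum $\Delta$ of $W(x)-W(z)$ over $0\leq z\leq x\leq1$ is reached at a single point, with $0<z_0<x_0<1$.

Choose disjoint open intervals $T\ni x_0$ and $T'\ni z_0$ in $[0,1]$, namely the first such pair in an enumeration of the intervals with rational ends. On $LT\times LT'$ the kernel $\mathcal{K}$ has rank one and norm $\EXP{\Delta\sqrt L+o(\sqrt L)}$. Elsewhere it is bounded by $\EXP{(\Delta-\eta)\sqrt L}$ for some $\eta>0$. Keeping the rank one part in $1/E_1=\|\mathcal{K}\|^2$ and in $u_L=\mathcal{K}\mathcal{K}^\dagger1$, we get almost surely
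\begin{equation}
  \label{eq:Crit}
  E_1\max u_L\simeq
  \frac{\int_{LT}\D x\,\EXP{B(x)-B(Lx_0)}}{\int_{LT}\D x\,\EXP{2[B(x)-B(Lx_0)]}}\:,
\end{equation}
and $x_0$ is the position of the maximum of $W$ on $T$.

Seen from its maximum on a fixed interval, a BM consists of two independent meanders, given their lengths \cite{Den}. Their law is absolutely continuous with respect to that of two three-dimensional Bessel processes \cite{Imh}, and remains so after conditioning on the choice of $(T,T')$. Under the Bessel law, the ratio \eqref{eq:Crit} converges to $Z_1/Z_2$ by scaling. Up to $o_P(1)$, it depends only on the path within distance $L^{-1/2}$ of $x_0$. By Blumenthal's zero-one law, it is asymptotically independent of any fixed density. The limit is therefore the same under the absolutely continuous law, which proves the claim.

\end{document}
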